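\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gs}{\mathcal G_*}
\newcommand{\defstyle}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Indistinguishability for Coalescing Markov Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The clusters of a random graph are indistinguishable when no measurable invariant property tells them apart. Baccelli and Khezeli proved that this is the case for the components and the level-sets of forests formed by coalescing Markov trajectories (CMTs) on unimodular graphs, and of analogous forests on Bernoulli and Poisson point processes. We give a short self-contained proof under the same hypotheses. It rests on one mass transport estimate, Kolmogorov's zero-one law and the orthogonality of martingale increments, and it treats components and level-sets together. It needs no ergodic theorem, no coupling of Markov chains and no classification of the components. It also shows that the aperiodicity hypothesis can be weakened, which answers a question of Baccelli and Khezeli.
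\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020).} 60B99, 60G55, 60J10, 37A20.

\smallskip
\noindent\textbf{Keywords.} Indistinguishability, coalescing Markov trajectories, level-set, unimodular random graph, mass transport, martingale, stopping set.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Indistinguishability}

When an invariant random graph has several infinite clusters, one may ask whether they all look alike. Lyons and Schramm~\cite{LS} made the question precise and answered it positively for insertion-tolerant percolation on unimodular transitive graphs. Uniform spanning forests were treated by Hutchcroft and Nachmias~\cite{HN} and, in the free case when it differs from the wired one, by Tim\'ar~\cite{Ti}. El Alami, Pete and Tim\'ar~\cite{EPT} developed a method for models in which an infinite branch can be moved from one cluster to another.

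Such surgery is of little use for one-ended trees. Baccelli and Khezeli~\cite{BK} handled a large class of one-ended and two-ended forests by reducing the question to the ancestral line of the root. They also proved that the generations of these trees are indistinguishable. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Models of Interest}

Let each point $x$ of a unimodular graph choose a parent $F(x)$ according to a Markov kernel $K$, independently of the other points. The edges $(x,F(x))$ form the \defstyle{coalescing Markov trajectories (CMT)} of $K$. Without cycles, the components are family trees, and their generations are called \defstyle{level-sets}. Examples are river models, renewal forests and coalescing random walks.

In a second family, which we call \defstyle{stopping-set models}, each point of a Bernoulli or Poisson process finds its parent by exploring part of the process. Howard's model and the strip point-map are of this kind.

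\subsection{Main Results}

The conditions in the next theorem are those of~\cite{BK}. They are recalled in Sections~\ref{sec:cmt} and~\ref{sec:ppdef}.

\begin{theorem}[Indistinguishability, {\cite[Theorems 1.5(iii) and 3.3]{BK}}]
\label{thm:main}
Let $F$ be a CMT or a stopping-set model on a unimodular space. Assume that it is cycle-free, balanced and weakly irreducible.
\begin{enumerate}[label=(\roman*)]
\item The components of $F$ are indistinguishable.
\item If $F$ is also weakly aperiodic and its level-sets are infinite a.s., then the level-sets are indistinguishable.
\end{enumerate}
\end{theorem}

Part (i) covers Models 1, 3 and 5 of~\cite{BK}, and part (ii) covers Models 2, 4 and 6. The base space need not be ergodic. The named examples of \cite[Theorem~1.5]{BK}, some of which fail irreducibility or aperiodicity, are treated in Section~\ref{sec:examples}. The proof also gives a positive answer to \cite[Problem~11.5(i)]{BK}.

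\begin{theorem}[Directed Lengths]
\label{thm:period}
For CMTs, weak aperiodicity in Theorem~\ref{thm:main}(ii) can be replaced by the condition that the directed lengths of the cycles of the transition graph have greatest common divisor $1$.
\end{theorem}

We do not revisit the other results of~\cite{BK}, such as those on spanning forests, deterministic base graphs and the number of ends.

\subsection{Introduction to the Proof}

Let $f$ be the indicator of a property of components or level-sets, and let $X_n=F^n(o)$ be the ancestors of the root.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item $f(o)$ is unchanged by finite modifications of $F$ that preserve $X_n$ for large $n$.
\item Consequently $f(o)=\lim_n h_n(X_n)$, where $h_n=Kh_{n+1}$.
\item The increments of the martingale $h_n(X_n)$ are square-summable, and by stationarity this forces $h_n$ to be constant.
\end{enumerate}

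This outline, including the idea of conditioning on the ancestral line, is due to~\cite{BK}. The savings are in the proofs of the steps.

Step 1 uses local approximation, as in~\cite{LS}, and averages over cousins, as in~\cite{BK}. Related arguments appear in~\cite{HN} and in \cite[Lemma~2.1]{EPT}. In~\cite{BK} the averages are shown to converge. This takes separate constructions for level-sets, one-ended components and two-ended components, with auxiliary percolations and Birkhoff's theorem. We need only one $L^1$ bound, uniform in $n$.

In Step 2 we define $h_n$ directly from finite paths. This replaces the comparison of invariant and tail sigma-fields in~\cite{BK}, and the lemmas on their completions.

Step 3 differs the most. The corresponding part of~\cite{BK} proves ergodicity through a two-sided extension of the chain, strengthens the aperiodicity condition, and builds a coupling to obtain total variation estimates. A single identity, \eqref{eq:energy}, replaces all three. Square-summability of martingale increments is a known tool, used by Raugi~\cite{Ra} to prove the Choquet--Deny theorem. The conclusion of Step 3 is akin to the zero-two law~\cite{OS,De}, which we do not use.

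\subsection{Structure of the Paper}

Section~\ref{sec:defs} gives the definitions. Sections~\ref{sec:step1}--\ref{sec:step3} contain the whole proof for CMTs. Section~\ref{sec:pp} carries it over to stopping-set models, using a Markov property proved in Appendix~\ref{ap:stopping}. Section~\ref{sec:examples} treats the examples.

\section{Definitions}
\label{sec:defs}

\subsection{Unimodular Graphs and Discrete Spaces}

Let $G$ be a connected locally finite graph or, more generally, a metric space whose balls $B_R(x)$ are finite. It may carry marks. The isomorphism classes $[G,o]$ of rooted spaces form a standard Borel space $\Gs$. All functions of rooted objects are assumed measurable and invariant under isomorphisms, and we abbreviate $u[G,x]$ to $u(x)$.

A random $[G,o]$ is \defstyle{unimodular}~\cite{AL} if it obeys the \defstyle{mass transport principle (MTP)}
\[
\E\sum_{x\in G}\phi(G,o,x)=\E\sum_{x\in G}\phi(G,x,o)\qquad\text{for all }\phi\ge0 .
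\]
A statement that holds a.s.\ at the root then holds a.s.\ at every point: let each point send unit mass to each point where it fails. We use this without comment.

\subsection{Point-Maps and Indistinguishability}

A \defstyle{point-map} is a random function $F:G\to G$ whose law $\Prob_G$ given $G$ is measurable and equivariant in $G$. The \defstyle{configuration} $[G,o;F]$ is again unimodular. The sequence $(F^n(x))_{n\ge0}$ is the \defstyle{ancestral line} of $x$, and we put $X_n:=F^n(o)$. Define
\[
D_n(x):=\{y:F^n(y)=x\},\qquad L_n(x):=D_n(F^n(x)),\qquad L(x):=\bigcup_nL_n(x).
\]
The sets $L_n(x)$ increase with $n$, and $L(x)$ is the \defstyle{level-set} of $x$. The \defstyle{components} are those of the graph with edges $(x,F(x))$.

A \defstyle{component-property} (resp.\ \defstyle{level-set-property}) is a function $f(x)=f(x;F)=f[G,x;F]\in\{0,1\}$ that is constant on each component (resp.\ level-set). The components (resp.\ level-sets) are \defstyle{indistinguishable} if every such $f$ is a.s.\ constant on all of $G$.

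\subsection{Coalescing Markov Trajectories}
\label{sec:cmt}

Let $K(x,y)=K[G,x,y]$ be a Markov kernel on $G$. Its \defstyle{CMT} is the point-map whose values $F(x)$ are independent given $G$, with laws $K(x,\cdot)$. The following conditions are required for almost every $G$.
\begin{enumerate}[label=(\alph*)]
\item (Cycle-Free) $F$ has no cycle, $\Prob_G$-a.s. Equivalently, the \defstyle{transition graph} $\{(x,y):K(x,y)>0\}$ has no directed cycle.
\item (Balance) $\sum_xb(x)K(x,y)=b(y)$ for all $y$, where $b>0$ is a function on $\Gs$ with $\E\,b(o)<\infty$.
\item (Weak Irreducibility) The transition graph is connected when orientations are ignored.
\item (Weak Aperiodicity) The integers $d\ge1$ such that $K^l(x,y)K^{l+d}(x,y)>0$ for some $l,x,y$ have greatest common divisor $1$.
\end{enumerate}
A walk in the transition graph may cross edges in either direction. Its \defstyle{directed length} is the number of forward steps minus the number of backward steps. Under (c), the directed lengths of the closed walks based at $x$ form a group $p\Z$ that does not depend on $x$. We call $p=p(G)\ge0$ the \defstyle{period}. It is the greatest common divisor of the directed lengths of the cycles. Two directed paths from $x$ to $y$ of lengths $l+d$ and $l$ give a closed walk of directed length $d$. Hence (d) implies $p=1$.

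Under (a), $(X_n)$ is a Markov chain with kernel $K$. Let $\widehat\Prob$ be $\Prob$ biased by $b(o)$, which has the same null sets as $\Prob$. For $u\ge0$, the MTP and (b) give
\begin{equation}
\label{eq:stat}
\E\Big[b(o)\sum_yK(o,y)u(y)\Big]=\E\Big[\sum_xb(x)K(x,o)u(o)\Big]=\E[b(o)u(o)].
\end{equation}
So, under $\widehat\Prob$, the laws of $[G,X_n]$ and $[G,X_n,X_{n+1}]$ do not depend on $n$. We refer to this as \defstyle{stationarity}.

\section{Step 1: Stability Under Finite Modifications}
\label{sec:step1}

In this section $F$ is any cycle-free point-map. Call a configuration \defstyle{regular} if it has no cycle and all the sets $D_n(y)$ are finite. This holds a.s., since $\E|D_n(o)|=1$ by the MTP.

\begin{definition}[Close Configurations]
Two regular configurations $(G,x;F)$ and $(G,x';F')$ are \defstyle{close} if $F$ and $F'$ differ at finitely many points and $F^n(x)=F'^n(x')$ for all large $n$.
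\end{definition}

\begin{lemma}[Cousins]
\label{lem:cousins}
For close configurations, $|L_n(x)\,\triangle\,L'_n(x')|$ is bounded in $n$. In particular, $L(x)$ and $L'(x')$ are both finite or both infinite.
\end{lemma}

\begin{proof}
Let $S$ be the set where $F\ne F'$, and let $n$ be such that $F^n(x)=F'^n(x')$. If $y\in L_n(x)\setminus L'_n(x')$, then the ancestral line of $y$ under $F$ meets some $s\in S$. As $F$ has no cycle, all the points of $L(x)$ that descend from $s$ reach it in the same number $j(s)$ of steps. Thus $y\in\bigcup_sD_{j(s)}(s)$, a finite set that does not depend on $n$. The other difference is symmetric.
\end{proof}

\begin{proposition}[Stability]
\label{prop:stable}
Let $f$ be a component-property, or let $f$ be a level-set-property and assume that the level-sets are infinite a.s. There is a Borel set $\Omega$ of regular configurations, of probability one and invariant under moving the root, such that $f$ takes the same value on any two close configurations in $\Omega$.
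\end{proposition}

\begin{proof}
For a function $u$ of configurations with values in $[0,1]$, put
\[
A_nu(x):=\begin{cases}
|L_n(x)|^{-1}\sum_{y\in L_n(x)}u(y)&\text{if $L(x)$ is infinite},\\
u(F^n(x))&\text{if $L(x)$ is finite}.
\end{cases}
\]
Let $w:=1$ if $L(o)$ is infinite and $w:=1/|L(o)|$ otherwise. Consider two transports. In the first, $x$ sends $u(y)/|L_n(x)|$ to each $y\in L_n(x)$. In the second, $x$ sends $u(F^n(x))/|L_n(x)|$ to $F^n(x)$. In each of them a point $y$ receives at most $u(y)$, so $\E[w\,A_nu]\le2\,\E u$. Under either hypothesis on $f$ we have $A_nf=f$ a.s. Therefore
\begin{equation}
\label{eq:L1}
\E\big[w\,|f-A_ng|\big]\le2\,\E|f-g|\qquad\text{for all $n$ and all $g$ with values in $[0,1]$.}
\end{equation}

Call $g$ \defstyle{local} if, for some $R$, $g(x;F)$ depends on $F$ only through its values on $B_R(x)$. For local $g$ and close configurations,
\begin{equation}
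\label{eq:asymp}
A_ng(x;F)-A_ng(x';F')\to0\qquad(n\to\infty).
\end{equation}
Indeed, $g(\cdot\,;F)=g(\cdot\,;F')$ outside a finite set. If the level-sets are infinite, then the averaging sets grow to infinity and differ by boundedly many points. If they are finite, then the common ancestor $F^n(x)$ eventually leaves every finite set.

The sequence $(A_ng)$ is bounded in $L^2$. By weak compactness and Mazur's lemma, there are finite convex combinations $u_m$ of $\{A_ng:n\ge m\}$, with deterministic coefficients, that converge in $L^2$. Passing to a subsequence, they converge a.s. Put $\bar g:=\limsup_mu_m$. By~\eqref{eq:asymp}, $\bar g$ takes the same value on any two close configurations. By~\eqref{eq:L1}, $\E[w|f-\bar g|]\le2\,\E|f-g|$.

By martingale convergence there are local $g_k$ with $\E|f-g_k|\le2^{-k}$. Since $w>0$, the function $\bar f:=\limsup_k\bar g_k$ equals $f$ a.s., and it too agrees on close configurations. Let $\Omega$ be the set of regular configurations in which $f=\bar f$ at every point.
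\end{proof}

\begin{remark}[General Point-Maps]
The proposition contains Steps C1 and L1 of~\cite{BK}, which are the substance of their Theorem~1.4. Those steps ask for a version of $\{f=1\}$ that is exactly invariant under certain finite modifications and moves of the root. One can take the saturation of $\Omega\cap\{f=1\}$ under the equivalence relation they generate. It is Borel because the relation is countable and Borel. It avoids $\Omega\cap\{f=0\}$, because two equivalent configurations of $\Omega$ become close after the roots are moved within their components (resp.\ infinite level-sets). We will not need this.
\end{remark}

\section{Step 2: Reduction to a Martingale}
\label{sec:step2}

\begin{proposition}[Reduction]
\label{prop:reduce}
Let $F$ be a cycle-free balanced CMT and let $f$ be as in Proposition~\ref{prop:stable}. There are functions $h_n:\Gs\to[0,1]$ such that, almost surely,
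\[
h_n=Kh_{n+1}\quad(n\ge0)\qquad\text{and}\qquad f(o)=\lim_nh_n(X_n).
\]
If $f$ is a component-property, then $h_n=h_0$ a.s.\ for all $n$.
\end{proposition}

\begin{proof}
Fix $G$ satisfying (a), (b) and $\Prob_G[\Omega]=1$. For a directed path $\gamma=(x_0,\dots,x_n)$ of the transition graph, let $F^\gamma$ be $F$ with the value at $x_i$ reset to $x_{i+1}$ for $i<n$. By (a), the path is self-avoiding, and $x_n$ a.s.\ has the same ancestral line under $F^\gamma$ as under $F$. The law of $F^\gamma$ is that of $F$ conditioned on an event of positive probability, so $F^\gamma$ belongs to $\Omega$ a.s. Put
\[
H(\gamma):=\E_G\,f(x_0;F^\gamma).
\]

If $\gamma$ and $\gamma'$ have the same length $n$ and the same endpoint $z$, then $(G,x_0;F^\gamma)$ and $(G,x_0';F^{\gamma'})$ are close. Hence $H(\gamma)=H(\gamma')$. By (b), such paths exist for all $n$ and $z$, and their common value is
\[
h_n(z):=\frac1{b(z)}\sum_xb(x)\,\E_G\big[f(x);\,F^n(x)=z\big].
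\]
Conditioning on $F(z)$ gives $h_n=Kh_{n+1}$. If $f$ is a component-property, then $f(x_0;F^\gamma)=f(z;F^\gamma)=f(z;F)$ a.s., so $h_n=h_0$.

By construction, $h_n(X_n)=\E_G[f(o)\mid X_0,\dots,X_n]$. This converges a.s.\ to the conditional expectation of $f(o)$ given the whole ancestral line. Given that line, the values of $F$ off the line are independent, with their original laws. Resampling finitely many of them yields a close configuration with the same law, so it a.s.\ leaves $f(o)$ unchanged. By Kolmogorov's zero-one law, $f(o)$ is a.s.\ determined by $G$ and the line. So the limit is $f(o)$.
\end{proof}

\section{Step 3: Constancy of the Martingale and Proof of Indistinguishability}
\label{sec:step3}

No forest is involved in the next result. The transition graph may have directed cycles, and $(X_n)$ denotes the Markov chain with kernel $K$ started at $o$.

\begin{proposition}[Space-Time Harmonic Functions]
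\label{prop:energy}
Let $K$ be balanced and weakly irreducible. Let $h_n:\Gs\to[0,1]$ satisfy $h_n=Kh_{n+1}$ a.s. Assume that all the $h_n$ coincide, or that $p=1$ a.s. Then, almost surely, $h_n(x)$ depends on neither $n$ nor $x$.
\end{proposition}

\begin{proof}
The martingale $h_n(X_n)$ has values in $[0,1]$, and its increments are orthogonal. By stationarity,
\begin{equation}
\label{eq:energy}
\widehat\E\sum_n\big(h_{n+1}(X_1)-h_n(o)\big)^2=\sum_n\widehat\E\big(h_{n+1}(X_{n+1})-h_n(X_n)\big)^2\le1 .
\end{equation}
So, almost surely,
\begin{equation}
\label{eq:edge}
h_{n+1}(y)-h_n(x)\to0\qquad\text{whenever }K(x,y)>0 .
\end{equation}
If all the $h_n$ coincide, this says that $h_0$ is constant along the edges of the transition graph, and (c) finishes the proof.

Suppose that $p=1$. Adding up~\eqref{eq:edge} along a closed walk from $o$ of directed length $1$ shows that $\delta_n:=h_{n+1}-h_n$ tends to $0$ at $o$ a.s. On the other hand, $\delta_n=K\delta_{n+1}$, so
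\begin{equation}
\label{eq:mono}
\widehat\E|\delta_n(o)|\le\widehat\E|\delta_{n+1}(X_1)|=\widehat\E|\delta_{n+1}(o)| .
\end{equation}
A nonnegative nondecreasing sequence that tends to $0$ is identically $0$. Hence all the $h_n$ coincide a.s., and we are in the first case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for CMTs, and of Theorem~\ref{thm:period}]
Let $f$ be a component-property or a level-set-property, as appropriate. Proposition~\ref{prop:energy} applies to the functions given by Proposition~\ref{prop:reduce}. So $f(o)=\lim_nh_n(X_n)=h_0(o)$ a.s. Hence, almost surely, $f(x)=h_0(x)$ for all $x$, and $h_0$ is constant on $G$.
\end{proof}

\begin{remark}[Periodic Case]
\label{rem:periodic}
If $p\ge1$, the same argument with $\delta_n:=h_{n+p}-h_n$ shows that $h_n$ is $p$-periodic in $n$. Then~\eqref{eq:edge} gives $h_{n+1}(y)=h_n(x)$ along every edge. So $f=h_0$, and $f$ agrees at any two points joined by a walk whose directed length is a multiple of $p$. The level-sets therefore fall into at most $p$ indistinguishability classes.
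\end{remark}

\begin{remark}[Ergodicity and Tail Triviality]
For a tail event $A$ of the chain, the Markov property gives $\Prob[A\mid G,X_0,\dots,X_n]=h_n(X_n)$ with $h_n=Kh_{n+1}$. If $A$ is shift-invariant, the $h_n$ coincide. So Proposition~\ref{prop:energy} also proves \cite[Theorem~1.6]{BK}, with $p=1$ in place of (d).
\end{remark}

\section{Stopping-Set Models on Bernoulli and Poisson Point Processes}
\label{sec:pp}

\subsection{Defining the Models}
\label{sec:ppdef}

There are two cases.
\begin{itemize}
\item \emph{Bernoulli.} $[G,o]$ is as before, $\mu$ is the counting measure, and $\Phi$ contains each point independently with probability $\lambda\in(0,1]$. Put $V:=G$.
\item \emph{Poisson.} $G$ is a metric space with compact balls and a nonatomic boundedly finite measure $\mu$. The MTP holds with $\mu$-integrals in place of sums~\cite{Kh}, so what holds a.s.\ at the root holds a.s.\ at $\mu$-almost every point. The process $\Phi$ is Poisson with intensity $\lambda\mu$. Put $V:=\Phi$.
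\end{itemize}
The tuples in $V^k$ carry i.i.d.\ marks; allowing several such markings only changes the notation. The points and marks together form the \defstyle{noise} $\omega$. Given $G$ and a finite set $\xi\subseteq G$, let $\Prob_\xi$ be the law of the noise when $\xi$ is added to $\Phi$. The Mecke formula (see \cite[Theorem~4.4]{LP} for the Poisson case) states that, given $G$ and for $\phi\ge0$,
\[
\E\sum_{\text{distinct }x_1,\dots,x_j\in\Phi}\phi(x_1,\dots,x_j,\omega)=\lambda^j\int\E_{\{x_1,\dots,x_j\}}\phi(x_1,\dots,x_j,\omega)\,d\mu^j ,
\]
where the integral is over distinct points. From now on the root is added to $\Phi$. By this formula, the MTP then holds with sums over $\Phi$. Moreover, a statement that holds a.s.\ at $o$ holds a.s.\ at all points of $\Phi$, whether or not the root has been added.

A \defstyle{region} is a pair $U=(U_1,U_2)$ with $U_1\subseteq G$ and $U_2\subseteq(V\cap U_1)^k$. Two noises \defstyle{agree on $U$} if they have the same points in $U_1$ and the same marks on $U_2$. A \defstyle{stopping region} is a measurable map $\omega\mapsto U(\omega)$ such that $U(\omega')=U(\omega)$ whenever $\omega'$ agrees with $\omega$ on $U(\omega)$. Its \defstyle{record} consists of $U$ and the points and marks on it.

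In a \defstyle{stopping-set model}, each $x\in\Phi$ is equivariantly assigned a parent $F(x)\in\Phi$ and a stopping region $Z(x)$. The record of $Z(x)$ determines $F(x)$, and $Z_1(x)$ contains $x$ and $F(x)$. Two further conditions are part of the definition.
\begin{enumerate}[label=(\alph*),start=5]
\item (Integrability) $\E\big[\mu(Z_1(o))+|\Phi\cap Z_1(o)|\big]<\infty$.
\item (Disjointness) Almost surely, the sets $Z_2(X_i)$, $i\ge0$, are pairwise disjoint, and so are $\{o\}$ and the sets $Z_1(X_i)\setminus\{X_i\}$, $i\ge0$.
\end{enumerate}
Condition (f) is the disjointness condition of~\cite{BK}, written so as to allow for the point $X_{i+1}$, which two consecutive regions necessarily share. Properties may now depend on all of $[G,x;\omega]$, and indistinguishability means that they are a.s.\ constant on $\Phi$.

Let $K(x,\cdot)$ be the law of $F(x)$ under $\Prob_x$. Cycle-free again means that $F$ a.s.\ has no cycle. In the Bernoulli case, (b), (c) and (d) are unchanged. In the Poisson case, they read as follows.
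\begin{enumerate}[label=(\alph*$'$),start=2]
\item The measure $b\mu$ is $K$-invariant, where $b>0$ a.e.\ and $\E\,b(o)<\infty$.
\item $\mu\ll\sum_n(K+K^*)^n(o,\cdot)$, where $K^*$ is the time-reversal of $K$ with respect to $b\mu$.
\item The $d\ge1$ such that $K^l(x,\cdot)$ and $K^{l+d}(x,\cdot)$ are not mutually singular, for some $l$ and a non-null set of $x$, have greatest common divisor $1$.
\end{enumerate}
By the Mecke formula, $K(x,\cdot)$ has the density $y\mapsto\lambda\Prob_{\{x,y\}}[F(x)=y]$ with respect to $\mu$. So~\eqref{eq:stat} remains valid, with integrals.

\subsection{Step 1 for Stopping-Set Models}

We add three requirements to regularity. Condition (f) holds from every point of $\Phi$. Each $Z_1(y)$ has finite measure and contains finitely many points of $\Phi$. Each point of $V$ lies in $Z_1(y)$ for only finitely many $y\in\Phi$. All three hold a.s., the last one by (e) and the MTP.

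Call $\omega'$ a \defstyle{finite modification} of $\omega$ if there is a finite $S\subseteq V\cup V'$ such that the two noises have the same points outside $S$ and the same marks on tuples with no coordinate in $S$.

\begin{lemma}[Finite Influence]
\label{lem:influence}
If $\omega$ and $\omega'$ are regular and finite modifications of each other, then $F(y)=F'(y)$ for all but finitely many $y\in\Phi\cap\Phi'$.
\end{lemma}

\begin{proof}
Suppose that $Z_1(y)\cap Z'_1(y)$ misses $S$. Then the records of $Z(y)$ and $Z'(y)$ do not conflict, so some noise agrees with both. The parent of $y$ in that noise equals both $F(y)$ and $F'(y)$. By regularity, each $s\in S$ lies in $Z_1(y)\cap Z_1'(y)$ for only finitely many $y$.
\end{proof}

Call two regular configurations close if their noises are finite modifications of each other and $F^n(x)=F'^n(x')$ for large $n$. Call $g$ local if $g(x)$ depends on the noise only through the points and tuples inside some $B_R(x)$. Lemma~\ref{lem:cousins} and Proposition~\ref{prop:stable} then hold with the same proofs, with sums over $\Phi$. In Lemma~\ref{lem:cousins}, the set $S$ consists of $\Phi\triangle\Phi'$ and the exceptional points of Lemma~\ref{lem:influence}.

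\subsection{Step 2 for Stopping-Set Models}

We prove the conclusion of Proposition~\ref{prop:reduce}, with records in the role of paths. Let $U^n$ be the union of $(\{o\},\emptyset)$ and $Z(X_0),\dots,Z(X_{n-1})$. By induction it is a stopping region. Let $r_n$ be its record, which we say has start $o$, length $n$ and endpoint $X_n$. For a record $r$, let $\Prob_r$ be the law of a noise that agrees with $r$ on its region and is sampled afresh elsewhere. By Lemma~\ref{lem:stopping}, the law of $\omega$ given $G$ and $r_n$ is $\Prob_{r_n}$. Call $r$ \defstyle{good} if $\Prob_r[\Omega]=1$. Almost surely, $r_n$ is good.

\medskip\noindent\textbf{The martingale.}
Let $r$ be a good record with start $x$, endpoint $z$ and region $U$. Sample $\zeta$ from $\Prob_z$. Form $\zeta^r$ by overwriting $\zeta$ with $r$ on $U$, and give fresh marks to any new tuples outside $U_2$. Then $\zeta^r$ has law $\Prob_r$. By (f), the regions explored in $\zeta^r$ from $z$ onwards meet $U$ only at $z$, which is a point of both noises. So $\zeta$ and $\zeta^r$ agree on these regions, and $z$ has the same ancestral line in both. In particular, $(X_n)$ is a Markov chain with kernel $K$, and stationarity holds.

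Let $r'$ be another good record, with start $x'$ and the same length and endpoint. Both regions have finite measure, so $(G,x;\zeta^r)$ and $(G,x';\zeta^{r'})$ are close. Hence $\E_rf(x)=\E_{r'}f(x')$. Thus, off a null set, the martingale
\[
M_n:=\E[f(o)\mid G,r_n]
\]
depends only on $[G,X_n]$. Disintegrating over $[G,X_n]$ gives a measurable $h_n$ with $M_n=h_n(X_n)$ a.s. The martingale property and stationarity give $h_n=Kh_{n+1}$ a.s. For $z=X_n$, stationarity also gives $\Prob_z[\Omega]=1$ a.s. So, if $f$ is a component-property, then $f(x;\zeta^r)=f(z;\zeta^r)=f(z;\zeta)$ a.s., and $h_n=h_0$ a.s.

\medskip\noindent\textbf{Its limit.}
Let $g$ be a bounded local function, depending on the noise in $B:=B_R(o)$. Let $\Psi$ be an independent point process of the same kind as $\Phi$. Form $\omega_n$ from $\omega$ by replacing the points in $B\setminus U^n_1$ with those of $\Psi$, and by giving fresh marks to the tuples outside $U^n_2$ that have a coordinate in $B$. Given $G$ and $r_n$, the noise $\omega_n$ has law $\Prob_{r_n}$ and is independent of $g(o;\omega)$.

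Every change involves a point of the finite set $S:=(V\cup\Psi)\cap B$. By (f), each point lies in at most two of the sets $Z_1(X_i)$. So, for large $n$, the set $S$ misses $Z_1(X_i)$ for all $i\ge n$. For such $n$, the noises $\omega_n$ and $\omega$ agree on every $Z(X_i)$. They are then close, and $f(o;\omega_n)=f(o;\omega)$ a.s. Therefore
\[
\E[fg]=\lim_n\E\big[f(o;\omega_n)\,g(o;\omega)\big]=\lim_n\E[M_n\,g]=\E\big[g\lim_nM_n\big].
\]
Local functions are dense in $L^1$, so $M_n\to f(o)$ a.s.

\subsection{Step 3 for Stopping-Set Models}

In the Bernoulli case, Proposition~\ref{prop:energy} applies as it stands. For the Poisson case we restate its proof in terms of measures.

First, suppose that $u(X_1)=u(o)$ a.s. We claim that, almost surely, $u=u(o)$ $\mu$-almost everywhere. By the MTP, a step of $K^*$ under $\widehat\Prob$ is the reversal of a step of $K$, so it also preserves $u$ a.s. The chain with kernel $(K+K^*)/2$ is stationary, so it preserves $u$ at all times. The claim follows from (c$'$).

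The identity~\eqref{eq:energy} is unchanged. With stationarity, it gives
\begin{equation}
\label{eq:lsteps}
h_{n+l}(X_l)-h_n(o)\to0\quad\text{a.s., for every $l$.}
\end{equation}
If the $h_n$ coincide, the claim applies to $u=h_0$. Otherwise assume (d$'$), and consider the group
\[
\Lambda(x):=\{d\in\Z:h_{n+d}(x)-h_n(x)\to0\}.
\]
By~\eqref{eq:lsteps}, $\Lambda(X_1)=\Lambda(o)$ a.s., so $\Lambda=\Lambda(o)$ almost everywhere. Also, \eqref{eq:lsteps} holds from $\mu$-almost every starting point $x$. If $K^l(x,\cdot)$ and $K^{l+d}(x,\cdot)$ are not mutually singular at such an $x$, then some $y$ satisfies both
\[
h_{n+l}(y)-h_n(x)\to0\qquad\text{and}\qquad h_{n+l+d}(y)-h_n(x)\to0 .
\]
Hence $d\in\Lambda(x)$. By (d$'$), $\Lambda(o)=\Z$. Now~\eqref{eq:mono} shows that the $h_n$ coincide a.s.

\begin{proof}[Proof of Theorem~\ref{thm:main} for Stopping-Set Models]
We have shown that $f(o)=\lim_nh_n(X_n)=h_0(o)=c(G)$ a.s., where $c(G)$ is the $\mu$-almost everywhere value of $h_0$. This value does not depend on the root. So, almost surely, $f(x)=c(G)$ for all $x\in\Phi$.
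\end{proof}

\section{Examples}
\label{sec:examples}

One-ended components have infinite level-sets. Indeed, the second transport of Section~\ref{sec:step1} with $u\equiv1$ gives $\E[1/|L_n(o)|]=\Prob[D_n(o)\ne\emptyset]$, which tends to $0$ when every point has finitely many descendants. So the statements below on infinite level-sets apply whenever the components are one-ended.

\subsection{Homogeneous Base Spaces}

Suppose that the automorphisms of the base space act transitively. The total mass that $K$ sends into a point is then the same at all points, and the MTP shows that it is $1$. So balance holds with $b\equiv1$. Moreover, each $h_n$ is constant in space, so $h_n=Kh_{n+1}=h_{n+1}$. Step 2 alone now shows that components, and infinite level-sets, are indistinguishable. Neither irreducibility nor aperiodicity is needed.

This covers every cycle-free CMT on a lattice with $K(x,y)=\nu(y-x)$, including Nguyen's river model, its variants and the renewal forests on $\Z$.

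It also covers Howard's model on $\Z\times G$ with $G$ transitive. There, $F(t,x)$ is a nearest point of $\Phi$ in $\{t+1\}\times G$, with ties broken by marks. The set $Z_1(t,x)$ consists of $(t,x)$ and the ball searched, so (f) holds. After conditioning on the degree, (e) follows from
\[
\sum_{n\ge1}|B_n|(1-\lambda)^{|B_{n-1}|}<\infty ,
\]
which holds because $|B_n|\le(\deg+1)|B_{n-1}|$.

\subsection{Space-Time Models}

Let the base be $\Z\times G$ or $\R\times G$, with time translations acting as automorphisms and each jump increasing time. Then $h_n(t,x)$ does not depend on $t$, and Step 3 can be applied to the spatial part $P$ of the kernel. Hence components are indistinguishable if $P$ is balanced and weakly irreducible. Infinite level-sets are indistinguishable if $P$ is also weakly aperiodic.

For coalescing reversible Markov chains, $P$ is the kernel of the chain and $b$ is its reversible measure. For coalescing simple random walks, $b=\deg$, and the period is $1$ unless $G$ is bipartite. In the bipartite case, Remark~\ref{rem:periodic} gives at most two classes of level-sets. Two classes can occur, as noted in \cite[Proposition~3.12]{BK}.

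For the discrete and continuous strip point-maps, $F(t,x)$ is the first point of $\Phi$ in $(t,\infty)\times B_1(x)$. The set $Z_1(t,x)$ consists of $(t,x)$ and the strip up to that point. The kernel $P(x,\cdot)$ is uniform on $B_1(x)$. Both $K$ and $P$ are balanced by $b=\mu(B_1(x))$, and (e) and (f) hold when $\E\,b(o)<\infty$. The measures $P(x,\cdot)$ and $P^2(x,\cdot)$ overlap, so $P$ is weakly aperiodic. It is weakly irreducible on connected graphs and on Euclidean and hyperbolic spaces; on other spaces this is assumed, as in~\cite{BK}. The variants with cones in place of strips are covered by the same arguments on homogeneous bases, and on other bases whenever they satisfy the hypotheses of Theorem~\ref{thm:main}.

\appendix

\section{The Markov Property of Stopping Regions}
\label{ap:stopping}

For unmarked Poisson processes the next lemma is \cite[Theorem~A.3]{LPY}, and marks on tuples are added in \cite[Appendix~B]{BK}. For completeness we give a proof, by the same method.

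\begin{lemma}
\label{lem:stopping}
Fix $G$ and $x\in G$. Let $U$ be a stopping region such that $x\in U_1$ and $V\cap U_1$ is finite, $\Prob_x$-a.s. Under $\Prob_x$, the conditional law of $\omega$ given the record $r$ of $U$ is $\Prob_r$.
\end{lemma}

\begin{proof}
In the Bernoulli case, $U$ takes countably many values. For each value $W$, the event $\{U=W\}$ depends only on the noise on $W$, which is independent of the rest. The claim follows.

In the Poisson case, write $\xi:=\{x,x_1,\dots,x_j\}$. For $\phi\ge0$, the Mecke formula gives
\[
\E_x\phi(r,\omega)=\sum_{j\ge0}\frac{\lambda^j}{j!}\int\sum_{T\subseteq\xi^k}\E_\xi\big[\phi(r,\omega);\ \Phi\cap U_1=\xi,\ U_2=T\big]\,d\mu^j .
\]
Under $\Prob_\xi$ we have $\Phi=\xi\cup\Psi$ with $\Psi$ Poisson. Fix $\xi$ and $T$, condition on the marks of $T$, and let $\omega_\xi$ be the noise with $\Psi$ deleted. By the stopping property, the event inside the expectation holds if and only if
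\[
U(\omega_\xi)=(W,T)\ \text{ for some }W\supseteq\xi,\qquad\text{and}\qquad\Psi\cap W=\emptyset .
\]
By the same property, the first condition and the set $W$ are determined by $\xi$ and the marks of $T$. So on this event the record is fixed, and the only further conditioning is that $\Psi$ avoids a fixed set. The conditional law of $\omega$ is therefore $\Prob_r$. Hence the sum above is unchanged when $\phi(r,\omega)$ is replaced by $\int\phi(r,\cdot)\,d\Prob_r$, which is the claim.
\end{proof}

\end{document}
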